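\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{problem}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Lie rings with soluble centralizers of coprime automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lie rings, gradings, automorphisms, centralizers, derived length}
\subjclass[2020]{Primary 17B40, 17B70; Secondary 17B30, 20D45}

\begin{document}

\begin{abstract}
Let $A$ be an elementary abelian group of order $p^{3}$ acting on a Lie ring $L$ without additive $p$-torsion. We prove that if $C_L(a)$ is soluble of derived length at most $d$ for every $a\in A^{\#}$, then $L$ is soluble of $\{d,p\}$-bounded derived length. The order $p^3$ cannot be replaced by $p^2$.

We deduce that, under a similar restriction on torsion, a Lie ring graded by an abelian group with finite support is soluble whenever the subrings graded by the two-generator subgroups are soluble.

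The earlier bounds for the derived length required $A$ to have rank at least $2^{d-1}+2$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a group $A$ acts by automorphisms on a group or a Lie ring $L$. For $a\in A$ we write $C_L(a)$ for the set of fixed points of $a$, and we put $A^\#=A\setminus\{1\}$. Here $A$ will be an elementary abelian $p$-group and the action will be coprime. For a Lie ring this means that the additive group has no elements of order $p$. A quantity is called $\{a,b,\dots\}$-bounded if it has an upper bound that depends on $a,b,\dots$ alone.

For a finite $p'$-group $G$, solubility and nilpotency pass from the centralizers to the whole group once $A$ has rank $3$. If all $C_G(a)$, $a\in A^\#$, are soluble, then $G$ is soluble by Glauberman's signalizer functor theorem \cite{Gla}. If they are nilpotent, then $G$ is nilpotent by a theorem of Ward \cite{War}. Shumyatsky \cite{Shu} bounded the class in Ward's theorem and proved its analogue for Lie algebras. Extensions to other acting groups, again with nilpotent centralizers, are described in \cite{CM}.

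Less was known about Lie algebras with soluble centralizers. Over a field such an algebra satisfies a polynomial identity, by a theorem of Bahturin and Zaicev \cite{BZ}. It was shown in \cite{Shu} that if $A$ has rank at least $2^{e}+2$ and the $e$th derived algebras of the centralizers are nilpotent, then $L^{(e)}$ is nilpotent of bounded class. Acciarri and Shumyatsky \cite{AS2} proved the same for finite groups. For centralizers of derived length $d$ these theorems require rank at least $2^{d-1}+2$. They leave open whether Glauberman's result has a counterpart for Lie rings.

\begin{problem}\label{prob}
Let an elementary abelian group $A$ of order $p^3$ act coprimely on a Lie ring $L$, and suppose that $C_L(a)$ has derived length at most $d$ for every $a\in A^\#$. Must $L$ be soluble? If so, is its derived length $\{d,p\}$-bounded?
\end{problem}

Theorem \ref{main} answers both questions affirmatively, with no finiteness assumption on $L$ and no further restriction on the characteristic. Rank $2$ is insufficient even for $d=1$. Theorem \ref{sections} is the resulting solubility criterion for graded Lie rings. It may be compared with Thompson's theorem that a finite group is soluble if its two-generator subgroups are \cite{Tho}. Our proof does not give an explicit bound. The corresponding bound for groups is obtained only where the Mal'cev or the Lazard correspondence applies; we do not settle the case of arbitrary finite groups.

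The proof uses a minimal counterexample. An insoluble Lie ring need not have a minimal insoluble subring, so we work with filters of subspaces. Among these, minimal objects exist and there is a substitute for the Fitting decomposition. Section 2 develops this language and proves a lemma on rearranging commutators. Section 3 contains the proof of Theorem \ref{main}. Gradings, groups and examples are treated in Section 4.

\section{Preliminaries}

Let $V$ be an elementary abelian group of order $p^3$, written additively. Its subgroups of order $p$ and $p^2$ will be called \emph{lines} and \emph{planes}. Let $\Lambda=\bigoplus_{v\in V}\Lambda_v$ be a $V$-graded Lie algebra over $\mathbb Z[1/p]$. By a subspace we mean a graded submodule. For a subspace $X$ and a set $S\subseteq V$ put $X_S=\sum_{v\in S}X_v$.

We write $XY$ for $[X,Y]$ and $X'$ for $XX$. Products are left-normed, so $XYZ=[[X,Y],Z]$, and $XY^n$ has $n$ factors $Y$. We also put $XY^{\le n}=X+XY+\dots+XY^n$. The product is commutative and distributive, and
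\begin{equation}\label{rules}
\begin{gathered}
XYZ\le XZY+X(YZ),\qquad X(YZ)\le XYZ+XZY,\\
(XY)_w=\sum_{u\in V}X_uY_{w-u}.
\end{gathered}
\end{equation}

A \emph{germ} is a filter in the lattice of subspaces, that is, a nonempty set of subspaces closed under finite intersections and under passing to larger subspaces. We write $X\le Y$ if every member of $Y$ is a member of $X$. A subspace is identified with the germ consisting of all subspaces that contain it. For germs $X,Y$ we let $X+Y$, $XY$ and $X_S$ be the germs generated by the subspaces $\mathfrak x+\mathfrak y$, $\mathfrak x\mathfrak y$ and $\mathfrak x_S$, respectively, where $\mathfrak x\in X$ and $\mathfrak y\in Y$. These operations are monotone, and $X+Y$ is the least upper bound of $X$ and $Y$.

A downward directed family of germs has a greatest lower bound, namely the union of the filters. We call it the \emph{limit} of the family.

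\begin{lemma}\label{germs}
\begin{enumerate}
\item An inclusion between two expressions in the above operations that holds for all subspaces holds for all germs. In particular, \eqref{rules} holds for germs.
\item The operations commute with limits.
\item A limit of nonzero germs is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
The value of an expression on germs is generated by its values on their members. Since germs are closed under finite intersections, the same member can be used for all occurrences of a variable. This gives (1). A member of a limit is a member of some germ of the family, which gives (2) and (3).
\end{proof}

Until the end of Section 3 the following terms refer to germs. We say that $Y$ \emph{normalizes} $M$ if $MY\le M$. A \emph{subalgebra} is a germ that normalizes itself, and an \emph{ideal} of a subalgebra $M$ is a germ $R\le M$ normalized by $M$. The derived series and solubility are defined as usual. By \eqref{rules}, a germ that normalizes $X$ and $Y$ normalizes $XY$. Hence the derived terms of an ideal are ideals. For ideals $R_1,R_2$ we have $(R_1+R_2)^{(n)}\le R_1^{(n)}+R_2$, so a sum of two soluble ideals is soluble.

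If $Y$ normalizes $M$, the sequence $MY^n$ is decreasing. We denote its limit by $MY^\infty$. Then $(MY^\infty)Y=MY^\infty$. If $Y$ also normalizes $U$, repeated substitution shows that
\begin{equation}\label{absorb}
E\le M\ \text{ and }\ E\le EY+U\quad\text{imply}\quad E\le MY^\infty+U.
\end{equation}
For a subalgebra $M$ normalized by $Y$ we define
$$W(M,Y)=F+F',\qquad\text{where } F=MY^\infty .$$
This construction is monotone and commutes with limits in each argument. It corresponds to the classical ideal generated by the Fitting one-component of a finite-dimensional Lie algebra.

\begin{lemma}\label{fitting}
Let $M$ be a subalgebra normalized by $Y$. Put $F=MY^\infty$ and $W=W(M,Y)$.
\begin{enumerate}
\item $W=F+FM$, and $W$ is an ideal of $M$. If $Y\le M$, then $W=FM$.
\item $W$ is normalized by $Y$ and by every germ that normalizes both $M$ and $Y$. Moreover $W(W,Y)=W$.
\item If $Y\le U$, where $U$ is an ideal of a subalgebra containing $M$, then $W\le U'$.
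\item If $Z$ normalizes $M$ and $W$, and $Y$ normalizes $Z$, then $$W(M,Y+Z)\le W(M,Y)+W(M,Z).$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{rules},
$$FM=FY^{2n}M\le\sum_{i+j=2n}F(MY^i)Y^j\le MY^n+F(MY^n).$$
In the limit $FM\le F+F'$. Also $F'\le FM$ and $F'M\le FMF\le FM$. If $Y\le M$, then $F=FY\le FM$.

(2) The germs in question normalize $F$. Since $F=FY\le W\le M$, we have $WY^\infty=F$.

(3) We have $F\le MY^2\le U'$, and $U'$ is a subalgebra.

(4) Let $E=M(Y+Z)^\infty$, so that $E=EY+EZ$. Suppose that $E\le MZ^n+W$, as is the case for $n=0$. The germ $U=MZ^{n+1}+W$ contains $EZ$ and is normalized by $Y$. By \eqref{absorb}, $E\le F+U=U$. Thus $E\le MZ^\infty+W$, and the assertion follows from (1).
\end{proof}

The next lemma is a version for germs of Kreknin's theorem \cite{Kre} and of its extension by Khukhro and Shumyatsky \cite{KS}. The induction on residues is Kreknin's.

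\begin{lemma}\label{kreknin}
If $M=M'$ and $H$ is a plane, then $M=W(M,M_H)$.
\end{lemma}

\begin{proof}
Identify $V/H$ with the residues $0,1,\dots,p-1$. In this proof only, $M_i$ denotes the part of $M$ on the $i$th coset, and $M_{\ge s}=\sum_{s\le i<p}M_i$. Put $R=W(M,M_0)$. We show by induction that $M=R+MM_{\ge s}$ for $0\le s\le p$. The case $s=0$ is the hypothesis and the case $s=p$ is the lemma.

Assume the equality for some $s<p$, and put $U=R+(M_{\ge s+1})'$. If $s<t<p$, then the residue of $s-t$ is $s-t+p>s$. Hence $M_s\le M_sM_0+U$, and \eqref{absorb} gives $M_s\le U$. Therefore $MM_s\le R+MM_{\ge s+1}$, as required.
\end{proof}

The invertibility of $p$ is used in the following lemma.

\begin{lemma}\label{shift}
Let $c\ge1$ and $n\ge(p+2)c$. For any germs $M,X,Y$ we have
$$MX^nY^2\le\sum_{0\le pj\le n}MX^{pj}Y^2X^{n-pj}+\sum MT_1\cdots T_r .$$
The second sum is over all sequences in which two of the $T_i$ have the form $YX^{s_i}$, the others have the form $XX^{s_i}$, the germ $X$ occurs $n$ times in all, the $s_i$ are nonnegative, and $s_1+\dots+s_r\ge c$.
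\end{lemma}

\begin{proof}
We work in the free associative $\mathbb Z[1/p]$-algebra on a symbol $\delta$ and $n$ further generators, called letters. By a \emph{product} we mean a product, in any order, of one commutator $[\delta,z_1,\dots,z_s]$ and several commutators $[z_0,z_1,\dots,z_t]$, where the $z_i$ are letters and $s,t\ge0$. Its \emph{order} is $s$ and its \emph{weight} is $s+\sum t$. The factors with $t=0$ are called single.

Let $\mathcal E_w$ be the span of the products of weight at least $w$. By the Jacobi identity, the factors of a product of weight $w$ can be permuted modulo $\mathcal E_{w+1}$, and $[\mathcal E_w,z]\subseteq\mathcal E_{w+1}$ for every letter $z$. Let $\mathcal T$ be the span of the words containing $\delta$ once in which the number of letters preceding $\delta$ is divisible by $p$.

We claim that a product $\mu$ of weight $w$ and order $s$ with at least $ps$ single factors lies in $\mathcal T+\mathcal E_{w+1}$. We use induction on $s$. If $s=0$, move $\delta$ to the front. If $s\ge1$, write
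$$\mu\equiv[\eta,x_0]\,b\,x_1\cdots x_p\pmod{\mathcal E_{w+1}},$$
where $[\eta,x_0]$ is the factor involving $\delta$, the letters $x_1,\dots,x_p$ are single factors, and $b$ is the product of the remaining factors. By induction $e=\eta b$ lies in $\mathcal T+\mathcal E_w$.

Let $u_j$ be the word $x_0x_1\cdots x_p$ with $x_j$ omitted, and define
$$\Phi(g)=\frac1p\sum_{j=0}^p[g,u_j]x_j-[g,u_0]x_0 .$$
Since each $u_j$ has length $p$, the map $\Phi$ preserves $\mathcal T$. It also maps $\mathcal E_w$ into $\mathcal E_{w+1}$. Thus $\Phi(e)\in\mathcal T+\mathcal E_{w+1}$. On the other hand, modulo $\mathcal E_{w+1}$ we have $[e,u_j]x_j\equiv\sum_{i\ne j}[e,x_i]u_i$, whence
$$\Phi(e)\equiv[e,x_0]u_0\equiv\mu+\eta[b,x_0]u_0 .$$
The last term is a sum of products of weight $w$ and order $s-1$, each with at least $p(s-1)$ single factors. It lies in $\mathcal T+\mathcal E_{w+1}$ by induction, and the claim follows.

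A product of weight $w<c$ involving $n$ letters has at least $n-2w\ge pc$ single factors, so the claim applies to it. Consequently $z_1\cdots z_n\delta\in\mathcal T+\mathcal E_c$, where $z_1,\dots,z_n$ are all the letters. By homogeneity, we may assume that every term in this expression involves each letter exactly once.

By Lemma \ref{germs} we may suppose that $M,X,Y$ are subspaces. Replace the letters by right multiplications by elements of $X$, and $\delta$ by the product of two right multiplications by elements of $Y$. Expand each $[\delta,z_1,\dots,z_s]$ by the Leibniz rule and apply the resulting operators to $M$. Then $\mathcal T$ gives the first sum and $\mathcal E_c$ gives the second.
\end{proof}

\section{Proof of the Main Result}

In this section we solve Problem \ref{prob}.

\begin{thm}\label{main}
There is a function $f(d,p)$ with the following property. Let $A$ be an elementary abelian group of order $p^3$ acting on a Lie ring $L$ that has no additive elements of order $p$. If $C_L(a)$ is soluble of derived length at most $d$ for every $a\in A^\#$, then $L$ is soluble of derived length at most $f(d,p)$.
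\end{thm}

The theorem will follow from its graded form.

\begin{proposition}\label{graded}
Let $\Lambda$ be a $V$-graded Lie algebra over $\mathbb Z[1/p]$ such that $(\Lambda_H)^{(d)}=0$ for every plane $H$. Then $\Lambda$ is soluble of derived length at most some number $f(d,p)$.
\end{proposition}

It is enough to prove that $\Lambda$ is soluble. Indeed, a direct sum of such algebras of unbounded derived lengths would satisfy the hypothesis and be insoluble.

So assume that $\Lambda$ is insoluble. By Lemma \ref{germs}, the limit of a chain of insoluble subalgebras is an insoluble subalgebra. Zorn's lemma therefore provides a germ $L$ that is a minimal insoluble subalgebra. We fix it until the proposition is proved. We have $L=L'$. Every proper ideal of $L$ is soluble, so a sum of two proper ideals is proper. We write $L_H^{(k)}$ for $(L_H)^{(k)}$; thus $L_H^{(d)}=0$ for every plane $H$.

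Call a germ $X\le L$ \emph{active} if $W(L,X)=L$, that is, if $L=(LX^\infty)L$. A germ lying between an active germ and $L$ is active, and a limit of active germs is active. By Lemma \ref{fitting}(3), a proper ideal of $L$ contains no active germ.

In Lemmas \ref{active}(2) and \ref{link} we descend a derived series and split one of its terms into homogeneous pieces that commute modulo the next term. The same technique is used for nilpotent actions in \cite[Section 3]{AS2}.

\begin{lemma}\label{active}
\begin{enumerate}
\item If $Y$ normalizes $Z$ and $Y+Z$ is active, then $Y$ or $Z$ is active. In particular, if a finite sum of ideals of a subalgebra is active, then so is one of the summands.
\item An active soluble subalgebra has a derived term $B$ such that $B'$ is not active and $B_v$ is active for some $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{fitting}(4), $L$ is the sum of the ideals $W(L,Y)$ and $W(L,Z)$. They cannot both be proper.

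(2) Let $B$ be the last active derived term. Add the components $B_v$ to $B'$ one at a time. All the partial sums are normalized by $B$, so (1) applies.
\end{proof}

\begin{lemma}\label{root}
Let $J,K\le L$ be subalgebras such that $K$ normalizes $J$, and let $U$ be a subgroup of $V$ for which $W(J,K)_U$ is active. Then there is a subalgebra $I\le J$, normalized by $K$, such that $I_U$ is active and the following holds: whenever $K=Y_1+\dots+Y_t$ is a sum of ideals of $K$, we have $I=W(I,Y_j)$ for some $j$.
\end{lemma}

\begin{proof}
By Zorn's lemma, choose $I$ minimal among the subalgebras of $J$ that are normalized by $K$ and for which $W(I,K)_U$ is active. Then $I_U$ is active. Put $I_j=W(I,Y_j)$. By Lemma \ref{fitting}, these are ideals of $I$ normalized by $K$, and $W(I,K)\le\sum_jI_j$. The germs $(I_j)_U$ are ideals of $I_U$, so one of them is active. For this $j$ we have $W(I_j,K)\ge W(I_j,Y_j)=I_j$, and minimality gives $I_j=I$.
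\end{proof}

\begin{lemma}\label{zero}
The component $L_0$ is not active.
\end{lemma}

\begin{proof}
If $X\le L_0$ is active, then the zero component of the equality $L=(LX^\infty)L$ gives
\begin{equation}\label{zerosum}
L_0=\sum_PW(L_P,X)_0,
\end{equation}
where $P$ ranges over the lines. The summands are ideals of $L_0$.

Suppose that $L_0$ is active. Then $W(L_P,L_0)_0$ is active for some line $P$. Let $I$ be given by Lemma \ref{root} for $J=L_P$, $K=L_0$ and $U=0$. Applying \eqref{zerosum} to $X=I_0$, we find a line $P_1$ such that
$$I=W(I,Y),\qquad\text{where } Y=W(L_{P_1},I_0)_0 .$$
Let $H$ be a plane containing $P$ and $P_1$. If $I\le L_H^{(k)}$, then Lemma \ref{fitting}(3) gives first $Y\le L_H^{(k)}$ and then $I\le L_H^{(k+1)}$. Hence $I=0$, although $I_0$ is active. This is a contradiction.
\end{proof}

An ordered pair $(P,P_1)$ of distinct lines will be called a \emph{link of depth $k$} if the germ
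$$W\bigl(L_{P+P_1}^{(k)},L_P\bigr)_{P_1}$$
is active. Necessarily $k<d$. We will show that links exist and then obtain a contradiction from a link of the greatest depth.

\begin{lemma}\label{link}
There is a link of depth $0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{kreknin} and \ref{active}(2), some $L_v$ is active, and $v\ne0$ by Lemma \ref{zero}. Put $P_1=\langle v\rangle$, choose a plane $H$ not containing $v$, and let $Q=L_H$. We first show that
\begin{equation}\label{generate}
L_v\le XQ+XQ^2\quad\text{for every active } X\le L_v .
\end{equation}
Let $F=LX^\infty$. Then $L_v=\sum_uF_uL_{v-u}$ and $F_u=F_{u-v}X$. By \eqref{rules},
$$F_uL_{v-u}\le L_0X+F_{u-v}L_{v-(u-v)} .$$
Thus, modulo $XQ$, we can lower the index $u$ by multiples of $v$ until it has the form $v+h$ with $h\in H$. Since $F_{v+h}L_{-h}\le XL_hL_{-h}\le XQ^2$, this proves \eqref{generate}.

Let $M$ be a minimal germ that is normalized by $Q$ and satisfies $L_v\le M\le L$. By \eqref{generate}, if $N\le M$ is normalized by $Q$ and $N_v$ is active, then $N=M$. Moreover $L_v\le MQ$, so $MQ=M$. Let $Z$ be the last derived term of $Q$ with $MZ=M$, and put $N=MZ'$. Then $N_v$ is not active.

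For $w\in H$, induction on $n$ shows that $Z$ normalizes $N+M(Z_w)^n$. In a product of $np^2$ components of $Z$, some component occurs at least $n$ times. Therefore $M=MZ^{np^2}\le N+\sum_wM(Z_w)^n$. In the limit
$$M\le N+\sum_{w\in H}M(Z_w)^\infty .$$
Every $w\in H$ belongs to a line $P\subset H$. Taking components of degree $v$, we get
$$L_v\le N_v+\sum_{P\subset H}W(L_{P+P_1},L_P)_{P_1}.$$
The terms of the last sum are ideals of $L_{P_1}$. By Lemma \ref{active}(1), one of them is active.
\end{proof}

The last preparatory result puts Lemma \ref{shift} in the form we need.

\begin{lemma}\label{module}
Let $B\le Q\le L$ be subalgebras, $H$ a plane and $v\notin H$. Let $X\le B_v$ and $Y\le Q$ be germs such that $X\le W(Q,Y)$, and put $N=W(Q,X)$. If $Q$ normalizes $M\le L$, then there are integers $n_m$ and a decreasing sequence of germs $E_m\le L$, with limit contained in $MN+W(L,B')$, such that
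$$MX^\infty\le L_HY^2Q^{\le n_m}+E_m\qquad\text{for all } m\ge1.$$
\end{lemma}

\begin{proof}
Put
$$F=MX^\infty,\qquad U_m=M(QX^m)+M(B')^m,\qquad E_m=MN+U_mQ^{\le5}.$$
The limit of the $U_m$ is contained in $MN+W(L,B')$, which is normalized by $Q$. So the same is true of the limit of the $E_m$. Note that $X$ normalizes each germ $U_mQ^i$.

By \eqref{rules},
$$MX^{2m}Q\le\sum_{s=0}^{2m}M(QX^s)X^{2m-s}\le MX^m+M(QX^m).$$
In the limit $FQ\le F+MN$. Thus $Q$ normalizes $F+MN$.

We have $X\le W(Q,Y)\le QY^3Q$. Expand $F(QY^3Q)$ into left-normed products by \eqref{rules}. In each of them $F$ is followed by five factors, of which two consecutive ones equal $Y$. Hence
\begin{equation}\label{twice}
F=FX\le\sum_{i+j=3}FQ^iY^2Q^j\le FY^2Q^{\le3}+MN .
\end{equation}

Fix $m$ and put $c=m(3m+2)$. Since $F=FX$ and $v\notin H$, the germ $F$ is the sum of the germs $F_HX^n$ as $n$ runs over any $p$ consecutive positive integers. Take these integers to be at least $(p+2)c$, and apply Lemma \ref{shift} to $F_HX^nY^2$. As $F_HX^{pj}\le L_H$, the first sum in that lemma is contained in $L_HY^2Q^{\le n}$.

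Consider a term $F_HT_1\cdots T_r$ of the second sum. All its initial segments are contained in $M$. If $s_i\ge m$ for some $i$, then $F_HT_1\cdots T_i\le M(QX^m)$. Otherwise at least $3m+2$ of the $s_i$ are positive, so at least $3m$ of the factors $XX^{s_i}$ lie in $B'$. The two factors involving $Y$ cut the sequence into three runs, and one run contains $m$ factors lying in $B'$. Since $B$ normalizes every $M(B')^i$, the initial segment ending with that run is contained in $M(B')^m$.

In both cases some initial segment is contained in $U_m$. At most two later factors involve $Y$, and the others normalize every $U_mQ^i$. So the whole term is contained in $U_mQ^{\le2}$. We conclude that $FY^2\le L_HY^2Q^{\le n}+U_mQ^{\le2}$ for some $n$. Together with \eqref{twice} this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{graded}]
Let $k$ be the greatest depth of a link, and let $(P,P_1)$ be a link of depth $k$. Put
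$$H=P+P_1,\qquad K=L_P,\qquad J=L_H^{(k)},\qquad Q=J+K .$$
Let $I\le J$ be given by Lemma \ref{root} for $U=P_1$. Choose a plane $H^*\ne H$ containing $P$, and consider the ideals $Y_j=(L_{H^*}^{(j)})_P$ of $K$. Since $Y_0=K$ and $Y_d=0$, there is a greatest $l$ with $I=W(I,Y_l)$. Put $Y=Y_l$.

We first select the germs $B$ and $X$ for Lemma \ref{module}. The soluble ideal $W(Q,Y)$ of $Q$ contains the active subalgebra $I_{P_1}$. By Lemmas \ref{active}(2) and \ref{zero}, it has an active component whose degree is outside $P$. Let $S$ be its last derived term having an active component $S_u$ with $u\notin P$, and put $P_2=\langle u\rangle$. Then $H=P+P_2$. Lemma \ref{active}(2), applied to $S_{P_2}$, gives a subalgebra $B\le S_{P_2}$ and an element $v\in P_2$ such that $X=B_v$ is active and $B'$ is not. By Lemma \ref{zero} we have $v\ne0$, and so $v\notin H^*$.

Put $N=W(Q,X)$. We claim that $N$ is not active. The germ $X$ lies in the ideals $S$ and $J$ of $Q$, so $N\le S'$ and $N\le J'$. By the choice of $S$, no $N_w$ with $w\notin P$ is active. Further,
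$$N=W(N,X)\le W(J',L_{P_2}).$$
If $N_P$ were active, then $(P_2,P)$ would be a link of depth $k+1$. Thus no component of $N$ is active, and the claim follows from Lemma \ref{active}(2). Consequently
$$R=W(L,N)+W(L,B')$$
is a proper ideal of $L$.

Consider the following sum of three ideals of $K$:
$$D=J_P+Y_{l+1}+R_P .$$
If $I=W(I,J_P)$, then $I\le J'$ and hence $I\le W(J',K)$, which makes $(P,P_1)$ a link of depth $k+1$. The equality $I=W(I,Y_{l+1})$ contradicts the choice of $l$. The equality $I=W(I,R_P)$ puts the active germ $I$ inside $R$. By Lemma \ref{root}, therefore, $D\ne K$. We finish the proof by showing that $K\le D$.

For $M\le L$ put $\varphi(M)=(ML)_P$. The map $\varphi$ commutes with sums and limits, and $\varphi(R)\le D$. By \eqref{rules} we have $MQL\le MLK+LJ+ML$. Since $(LJ)_P=(L_HJ)_P\le J_P$, it follows that
$$\varphi(MQ)\le\varphi(M)K+J_P+\varphi(M).$$
Thus $\varphi(M)\le D$ implies $\varphi(MQ)\le D$. Moreover
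$$\varphi(L_{H^*}Y^2)=(L_{H^*}Y^2L_{H^*})_P\le Y_{l+1}.$$
Hence $\varphi(L_{H^*}Y^2Q^{\le n})\le D$ for all $n$.

Let $M\le L$ be normalized by $Q$, and apply Lemma \ref{module} with the plane $H^*$. As $MX^\infty=(MX^\infty)X^j$, we obtain
$$\varphi(MX^\infty)\le D+\varphi(E_mX^j)\qquad\text{for all } m,j .$$
Passing to the limit in $m$ gives
$$\varphi(MX^\infty)\le D+\varphi((MN+R)X^j)\le D+\varphi((MN)X^j).$$
Passing now to the limit in $j$ gives
\begin{equation}\label{descent}
\varphi(MX^\infty)\le D+\varphi((MN)X^\infty).
\end{equation}

Since $X$ is active, $K=\varphi(LX^\infty)$. Apply \eqref{descent} successively to $M=L,\ LN,\ LN^2,\dots$, all of which are normalized by $Q$. We find that $K\le D+\varphi(LN^i)$ for every $i$. As $LN^\infty\le R$, the limit of these inclusions is $K\le D$. This contradiction proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
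Now $L$ is the Lie ring of the theorem. Let $\omega$ be a primitive complex $p$th root of unity. Then $L$ embeds in $\Lambda=L\otimes\mathbb Z[1/p,\omega]$. By flatness, $C_\Lambda(a)=C_L(a)\otimes\mathbb Z[1/p,\omega]$, which has derived length at most $d$ for $a\in A^\#$. The common eigenspaces of $A$ grade $\Lambda$ by the character group $V$ of $A$. Every plane $H$ consists of the characters that are trivial on some $a\in A^\#$, and then $\Lambda_H\subseteq C_\Lambda(a)$. So Proposition \ref{graded} applies.
\end{proof}

\section{Gradings by other groups, and applications to groups}

For a Lie ring $L$ graded by an abelian group $\Gamma$ and a subgroup $\Delta\le\Gamma$, we write $L_\Delta$ for the sum of the components with degrees in $\Delta$.

\begin{thm}\label{sections}
Let $L$ be a Lie ring graded by an abelian group $\Gamma$, with at most $n$ nonzero components. Assume that $L$ has no additive elements of order $p$ whenever $\Gamma$ has an element of prime order $p$. If $L_\Delta$ has derived length at most $d$ for every two-generator subgroup $\Delta$ of $\Gamma$, then $L$ is soluble of $\{d,n\}$-bounded derived length.
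\end{thm}

\begin{proof}
We use induction on $n$. We may assume that $\Gamma$ is generated by the support $\Sigma$ of $L$ and cannot be generated by two elements. By induction, every graded subring with smaller support has derived length at most some $\{d,n\}$-bounded number $e$.

Let $\widetilde\Gamma$ be the abelian group with generators $\tilde s$, for $s\in\Sigma$, and relations $\tilde s+\tilde t=\tilde u$ whenever $s,t,u\in\Sigma$ and $s+t=u$. It maps onto $\Gamma$ and grades $L$ with the same components. For a given $n$ there are only finitely many possibilities for $\widetilde\Gamma$.

Suppose that $\widetilde\Gamma$ maps onto an elementary abelian group $V$ of order $p^3$. Then $L\otimes\mathbb Z[1/p]$ is $V$-graded, and no plane contains the image of $\Sigma$. By Proposition \ref{graded}, the additive group of $L^{(f(e,p))}$ is a $p$-group.

If $\widetilde\Gamma$ has torsion-free rank at least $3$, this holds for both $p=2$ and $p=3$, and the result follows. Otherwise $\widetilde\Gamma$ and $\Gamma$ both have torsion-free rank at most $2$. Since $\Gamma$ needs at least three generators, it maps onto an elementary abelian group of order $p^3$ for some prime $p$. Then both $\Gamma$ and $\widetilde\Gamma$ have elements of order $p$. The first fact gives $L^{(f(e,p))}=0$, and the second shows that $p$ is $n$-bounded.
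\end{proof}

The numbers three and two in Theorems \ref{main} and \ref{sections} cannot be lowered. Let $x,y\in GL_p(\mathbb C)$ satisfy $x^p=y^p=1$ and $xy=\omega yx$. Conjugation by $x$ and $y$ defines an action of an elementary abelian group of order $p^2$ on the simple algebra $\mathfrak{sl}_p(\mathbb C)$. The centralizer of each non-identity element is spanned by powers of a single matrix $x^iy^j$, so it is abelian. The associated grading also shows that cyclic subgroups do not suffice in Theorem \ref{sections}.

They do not suffice even when $\Gamma$ is torsion-free. In characteristic $2$ the algebra $\mathfrak{sl}_3$ is simple, but in its grading by the root lattice every cyclic subgroup gives a subalgebra of derived length at most $3$.

Finally we turn to groups. The Mal'cev correspondence relates divisible torsion-free nilpotent groups to nilpotent Lie algebras over $\mathbb Q$. For a prime $q$, the Lazard correspondence relates finite $q$-groups of class less than $q$ to Lie rings of $q$-power order and class less than $q$. In both cases the group and the Lie ring have the same underlying set, the same automorphisms and the same derived series. Also, a torsion-free nilpotent group and its Mal'cev completion have the same derived length. See \cite[Chapters 9 and 10]{Khu} for these facts.

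\begin{corollary}
Let an elementary abelian group $A$ of order $p^3$ act on a group $G$ so that $C_G(a)$ has derived length at most $d$ for every $a\in A^\#$.
\begin{enumerate}
\item If $G$ is torsion-free and locally nilpotent, then $G$ is soluble of derived length at most $f(d,p)$.
\item If $G$ is a finite $q$-group of class less than $q^{j}$, where $q\ne p$ is a prime, then the derived length of $G$ is at most $jf(d,p)$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Every finite subset of $G$ lies in a finitely generated $A$-invariant subgroup, so we may assume that $G$ is nilpotent. The action extends to the Mal'cev completion $\widehat G$. Every element of $C_{\widehat G}(a)$ has a positive power in $C_G(a)$, so $C_{\widehat G}(a)$ is the completion of $C_G(a)$. Now apply Theorem \ref{main} to the Lie algebra of $\widehat G$.

(2) Write $f=f(d,p)$. Since the action is coprime, the centralizer of $a$ in $G/\gamma_q(G)$ is the image of $C_G(a)$. The Lazard correspondence and Theorem \ref{main} give $G^{(f)}\le\gamma_q(G)$. Applying this to $G^{(f)},G^{(2f)},\dots$ in turn, we obtain $G^{(jf)}\le\gamma_{q^j}(G)=1$.
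\end{proof}

\end{document}
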